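\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Lb}{\mathcal{L}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rf}{ref}
\DeclareMathOperator*{\avg}{avg}

\title{Computing Bisimilarity Distances in Truly Subquartic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bacci, Bacci, Larsen and Mardare introduced a bisimilarity distance on
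continuous-time Markov chains and stated that it can be computed in polynomial
time. On a chain with $n$ states, a single application of the operator defining
the distance involves $n^2$ transportation problems with $n^2$ unknowns each, and
the known high-accuracy methods need time at least $n^4$.

We show that, for every fixed discount factor below one, all distances can be
computed with \emph{relative} error $\eps$ by a randomized algorithm in time
$n^{4-c}$, up to a factor polynomial in $\log(n/\eps)$ and in the bit length of the
numerical data. Here $c>0$ is an absolute constant. The algorithm uses the recent
subcubic min-plus product of Alman and Vassilevska Williams. Conversely, any such
algorithm finds minimum-weight $4$-cliques in truly subquartic time.

We also show that the linear program behind the original polynomial-time claim can
be unbounded. We replace it by a short sequence of linear programs that works for
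every metric on labels and every discount factor, including the undiscounted case.
\end{abstract}

\section*{Introduction}

A continuous-time Markov chain (CTMC) waits in each state for an exponentially
distributed time and then jumps to a random successor. Its rates and probabilities
are usually estimates, and an arbitrarily small change in them can separate two
bisimilar states. Bisimilarity distances, which go back to Desharnais et
al.~\cite{DGJP}, replace the equivalence by a number that says how far apart two
behaviors are. Bacci, Bacci, Larsen and Mardare~\cite{BBLM} defined such a distance
$\delta_\lambda$ for CTMCs whose labels come from a metric space. It is the fixed
point of an operator with a discount factor $\lambda$, and the discrete-time distance
of Desharnais et al.\ is a special case.

Chen, van Breugel and Worrell~\cite{CBW} proved that the discrete-time distance is
computable in polynomial time. The main complexity theorem of~\cite{BBLM} asserts
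the same for CTMCs with $\lambda<1$, where computing means approximating, because
the values can be irrational. For $n$ states, its proof uses a linear program with
about $n^4$ constraints. The on-the-fly algorithm of that paper is fast in
experiments, but Tang and van Breugel~\cite{TB} showed that its discrete-time
version can take exponentially many steps. Recently, Suilen and P\'erez~\cite{SP}
obtained polynomial time for discounted bisimulation metrics of Markov decision
processes, even with the discount factor in binary.

For fixed $\lambda$, the best explicit bounds that we know come from iterating the
operator. One iteration solves a transportation problem for each pair of states.
This costs $O(n^5\log n)$ with classical flow algorithms (see~\cite{LBC}), and
$n^{4+o(1)}$ with almost-linear-time minimum-cost flow~\cite{CKLPPS}. Entropic
regularization~\cite{Calo,Cuturi} is effective in practice and can treat many
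transportation problems together, but its guarantees are polynomial in $1/\eps$.
All these bounds concern additive error. Distances can be as small as
$\lambda^{\Omega(n)}$, so that relative error needs $\Omega(n)$ iterations and time
at least $n^5$.

In this paper we compute all distances with relative error $\eps$ in time
$n^{4-c}$, up to a factor polynomial in $\log(n/\eps)$ and in the bit length of the
data (Theorem~\ref{th:main}). This is less than the number of constraints of the
linear program in~\cite{BBLM}. To our knowledge, no truly subquartic bound with
polylogarithmic dependence on $1/\eps$ was known, even for additive error and
discrete time.

The proof has two parts. First, the transportation problems of one iteration share
their cost matrix. We solve each of them on a small subset of its dual constraints,
and search for violated constraints in many problems at once by min-plus matrix
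products. Alman and Vassilevska Williams~\cite{AV} recently showed that such
products take truly subcubic time. The difficulty is to keep the number of rounds
well below the factor saved in each round. Second, we sweep through the orders of
magnitude of the distance. Partition refinement shows that each pair of states
needs attention in only polylogarithmically many steps of the sweep.

The first part builds on several known ideas. Sampling constraints and adding the
violated ones is due to Clarkson~\cite{Clarkson}. Our centres are approximate
analytic centres, as in interior-point methods. Expander decompositions were used to
control changes of slacks by van den Brand et al.~\cite{vdB}, and listing by
blocks follows Vassilevska Williams and Williams~\cite{VW}.

Finally, we return to the case where $\lambda$ is part of the input. The linear
program of~\cite{BBLM} turns out to be unbounded on a chain with two states. We give
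a correct method based on linear programming, and extend it to $\lambda=1$ with an
arbitrary metric on labels, a case left unresolved there (Theorem~\ref{th:all}).
In this range our bound is polynomial, but not subquartic.

\paragraph{\textit{Synopsis:}}
Section~\ref{sec:prelim} recalls the distance and relates it to partition
refinement. Section~\ref{sec:batch} treats transportation problems with a common
cost matrix. Section~\ref{sec:main} contains the main theorem and the reduction
from minimum-weight $4$-clique. Section~\ref{sec:lp} deals with arbitrary discount
factors, and Section~\ref{sec:concl} lists what remains open.

\section{Markov Chains and the Bisimilarity Distance}\label{sec:prelim}

A CTMC $\M=(S,A,\tau,\rho,\ell)$ has a set $S$ of $n$ states and a set
$A\subseteq S$ of absorbing states. Each $s\notin A$ has a successor distribution
$\tau(s)$ and an exit rate $\rho(s)>0$. Each state has a label $\ell(s)$ in a metric
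space with metric $d_L\le1$. For $d\colon S\times S\to[0,1]$, let
$\K_d(\mu,\nu)$ be the minimum of $\sum_{u,v}d(u,v)\,\omega(u,v)$ over the couplings
$\omega$ of $\mu$ and $\nu$. It is attained at a vertex of the polytope of couplings.

Write $\Lb(s,t)=d_L(\ell(s),\ell(t))$. For $s,t\notin A$, let $\Ex(s,t)$ be the total
variation distance between the exponential distributions with rates $\rho(s)$ and
$\rho(t)$, and put
\[
 \T(d)(s,t)=\Ex(s,t)+(1-\Ex(s,t))\,\K_d(\tau(s),\tau(t)).
\]
This value is at least $\Ex(s,t)$ and at least $\K_d(\tau(s),\tau(t))$.

\begin{defi}[Bisimilarity distance~\cite{BBLM}]
For $\lambda\in(0,1]$, the distance $\delta_\lambda$ is the least fixed point of the
monotone operator on $[0,1]^{S\times S}$ given by
\[
 \Delta_\lambda(d)(s,t)=
 \begin{cases}
  1&\text{if exactly one of $s,t$ is in $A$},\\
  \Lb(s,t)&\text{if $s,t\in A$},\\
  \max\{\Lb(s,t),\lambda\T(d)(s,t)\}&\text{if $s,t\notin A$}.
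 \end{cases}
\]
\end{defi}

For $\lambda<1$, the operator is a $\lambda$-contraction in the supremum norm, and
$\delta_\lambda$ is a pseudometric~\cite[Section~1]{BBLM}.

We measure the numerical data by an integer $D\ge2$ such that each distribution
$\tau(s)$ has a common denominator at most $D$, and each rate and label distance is
a quotient of integers at most $D$. Put $\kappa=1/(3D^2)$. If two rates have ratio
$x<1$, then $\Ex=(1-x)x^{x/(1-x)}$~\cite[Section~2.1]{BBLM}. By the usual algorithms
for the logarithm and the exponential, $b$ bits of this number can be computed in
time polynomial in $b$ and $\log D$.

\begin{lem}\label{lem:gran}
Each of the following numbers is zero or at least $\kappa$: $\Lb(s,t)$, $\Ex(s,t)$,
$|\tau(s)(C)-\tau(t)(C)|$ for $C\subseteq S$, and any entry of a vertex coupling of
$\tau(s)$ and $\tau(t)$.
\end{lem}
\begin{proof}
The claim for $\Lb$ is clear. For rates $r<r'$ with ratio $x$, the probabilities of
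waiting longer than $1/r'$ differ by $e^{-x}-e^{-1}\ge(1-x)/e$, and $1-x\ge D^{-2}$.
The distributions $\tau(s)$ and $\tau(t)$ have a common denominator at most $D^2$.
By total unimodularity, it is also a denominator of each vertex coupling.
\end{proof}

For a partition $\Pi$ of $S$, define a partition $\rf(\Pi)$ as follows. States $s,t$
are in the same class if they have the same label and either both are absorbing, or
both are non-absorbing with $\rho(s)=\rho(t)$ and $\tau(s)(C)=\tau(t)(C)$ for all
$C\in\Pi$. It can be computed by sorting, with $O(n^2\log n)$ arithmetic operations.

\begin{lem}\label{lem:ref}
Suppose that $\delta_\lambda\le a$ within the classes of $\Pi$ and
$\delta_\lambda\ge b$ between different classes, where $b\le1$. Then the same holds
for $\rf(\Pi)$, with $\lambda a$ and $\lambda\kappa b$ in place of $a$ and $b$.
\end{lem}
\begin{proof}
Let $s,t$ be in one class of $\rf(\Pi)$. If they are absorbing, their distance is
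zero. Otherwise $\Lb(s,t)=\Ex(s,t)=0$, and some coupling of $\tau(s),\tau(t)$ is
supported within the classes of $\Pi$. Hence $\delta_\lambda(s,t)\le\lambda a$.

Let $s,t$ be in different classes. If they differ in label, in rate or in being
absorbing, then $\delta_\lambda(s,t)\ge\lambda\kappa$ by Lemma~\ref{lem:gran}.
Otherwise every coupling puts mass at least $\kappa$ on pairs from different classes
of $\Pi$, and $\delta_\lambda(s,t)\ge\lambda\kappa b$.
\end{proof}

\begin{cor}\label{cor:min}
Let $\lambda<1$. Then $\delta_\lambda=0$ within the classes of $\rf^n(\{S\})$, and
$\delta_\lambda\ge(\lambda\kappa)^n$ between them.
\end{cor}
\begin{proof}
The partitions $\rf^i(\{S\})$ become finer as $i$ grows, so they are constant for
$i\ge n$. Apply Lemma~\ref{lem:ref} repeatedly, starting from $a=b=1$.
\end{proof}

\section{Transportation Problems with a Common Cost Matrix}\label{sec:batch}

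In this section we show that $n\times n$ transportation problems with the same costs
and different marginals can be solved to high accuracy in truly subquadratic time
each. We use three results from the literature. ``With high probability'' means
with failure probability at most $n^{-C}$, for any prescribed constant $C$.

\begin{description}
\item[Min-plus products {\cite[Theorem~2]{AV}}.]
For $\eta=0.002$, the product $(\min_j (X_{ij}+Y_{jl}))_{i,l}$ of two real $b\times b$
matrices can be computed by a Las Vegas algorithm in expected time $O(b^{3-\eta})$.
The entries are only added, subtracted and compared, by means of Fredman's trick.
For integer entries, the bit cost is larger by a factor polynomial in their length
and in $\log b$. Our analysis is valid for any $\eta\le1/10$ with this property.

\item[Minimum-cost flow~\cite{CKLPPS,BNW}.]
On a network with $N$ arcs and integer data of $L$ bits, a minimum-cost flow can be
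found in time $N^{1+o(1)}L^{O(1)}$ with high probability. Integral optimal dual
potentials are obtained within the same time, by one shortest-path computation in
the residual network.

\item[Expander decomposition {\cite[Theorem~1.2]{SW}}.]
Let a graph have $N$ edges, loops allowed, and degrees $w$, where a loop counts
once. Given $\phi$, in time $O(\phi^{-1}N\log^4N)$ one finds with high probability a
partition of the vertices that cuts $O(\phi N\log^3N)$ edges and has the following
property. For every part $Q$ and every $X\subseteq Q$, at least
$\phi\min\{w(X),w(Q\setminus X)\}$ edges join $X$ to $Q\setminus X$.
\end{description}

\subsection{Slacks, Sampling and Listing}

Let $V_1,V_2$ be disjoint sets of size $n$, let $V=V_1\cup V_2$, and call the elements
of $E=V_1\times V_2$ \emph{edges}. We are given costs $c_e\in[0,1]$, distributions
$\alpha$ on $V_1$ and $\beta$ on $V_2$, and an accuracy $\eps\in(0,1)$. Let $\OPT$ be
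the minimum cost of a coupling of $\alpha$ and $\beta$. With $\eta'=\eta/(1+\eta)$
and a large integer constant $C_0$, we set
\begin{gather*}
 q=2\lceil\log_2(n/\eps)\rceil+26,\qquad \gamma=2^{4-q},\qquad \xi=16q,\\
 g=\lceil n^{\eta'/16}\rceil,\qquad m=\lceil n/g^8\rceil,\qquad
 \phi=\frac1{C_0gq^4},\qquad Z=\frac{16\xi nm}{\phi}.
\end{gather*}
In this section $\tO$ hides polynomials in $q$. We may assume that $n$ is large and
that $q\le n^{1/10}$, since otherwise any deterministic polynomial-time algorithm
takes time $\tO(1)$. In particular $n^{0.9}\le m<n$ and $gq\le\sqrt n$. We round the
costs and both distributions to multiples of $2^{-q}$, which changes $\OPT$ by less
than $\eps/2$. Note that also $\xi\gamma\le\eps/2$.

For $y\in\mathbb R^V$ and $e=(u,v)$, define the \emph{slack} and the \emph{gap}
\[
 s_e(y)=c_e+\gamma-y_u+y_v,\qquad \gap(y)=\OPT+\gamma-\val(y),
\]
where $\val(y)=\sum_{u\in V_1}\alpha_uy_u-\sum_{v\in V_2}\beta_vy_v$. Both are affine
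in $y$. If all slacks are nonnegative, then $\gap(y)\ge0$ by weak duality. On
$[0,1]^V$ all slacks are at most $3$. The $q$ powers of two in $[\gamma/2,4]$ are
called \emph{scales}.

The algorithm keeps a set $H\subseteq E$ of explicit constraints. This set only
grows, so the polytope
\[
 P_H=\{y\in[0,1]^V : s_e(y)\ge\gamma\text{ for all }e\in H\}
\]
only shrinks. It always contains a point $y^\circ$ with $\gap(y^\circ)=\gamma$. To see
this, take an optimal dual solution with $y_u=\min_v(c_{uv}+y_v)$ and
$y_v=\max_u(y_u-c_{uv})$, and shift it so that its minimum on $V_2$ is zero.

A \emph{range} is given by a point $y\in\mathbb R^V$, a real $t$ and a partition of $V$.
It consists of the edges that join different parts and satisfy $s_e(y)\le t$. We
also allow $s_e(y)<t$ in place of the last condition.

\begin{lem}[Sampling]\label{lem:sample}
Let $U\subseteq E$, and let $F$ be a uniformly random subset of $U$ of size $nm$. With
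high probability, every range $R$ satisfies
\[
 \frac{|R\cap U|}{|U|}\le\max\Bigl\{n^{-1/2},\ \frac{2|R\cap F|}{|F|}\Bigr\}.
\]
\end{lem}
\begin{proof}
The $n^2$ affine functions $s_e(y)-t$ of $2n+1$ variables have $2^{O(n\log n)}$ sign
patterns, and $V$ has $2^{O(n\log n)}$ partitions. So there are $2^{O(n\log n)}$
ranges. If $|R\cap U|>n^{-1/2}|U|$, then $|R\cap F|$ has mean at least $n^{1.4}$. By the
Chernoff bound for sampling without replacement, it is below half its mean with
probability at most $\exp(-n^{1.4}/8)$. Take a union bound.
\end{proof}

\begin{lem}[Listing]\label{lem:list}
Let $1\le p\le\sqrt n$. Suppose that $\lceil\sqrt n\rceil$ ranges for the same costs
are given, each with at most $n^2/p$ edges, and each described by numbers of
$\tO(1)$ bits with a common denominator. Then they can be listed with high
probability in time $\tO(n^2/p^{\eta'})$ per range.
\end{lem}
\begin{proof}
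Number the parts of each partition. Two vertices lie in different parts exactly when
their numbers differ in some bit. Hence a range is a union of $O(\log n)$ sets of the
form $\{e\in X_1\times X_2:s_e(y)\le t\}$, or the same with $<$. We list one such set
for all ranges at once.

Give $y_v$ a prohibitively large value for $v\notin X_2$. Split $V_1$, $V_2$ and the
family of ranges into blocks of size $b=\lceil p^{1/(1+\eta)}\rceil$. One $b\times b$
min-plus product per triple of blocks yields $\min_{v\in B}(c_{uv}+y_v)$ for every
$u$, every block $B$ of $V_2$ and every range. The cost is $\tO(n^2/b^\eta)$ per
range. These minima tell us which pairs $(u,B)$ with $u\in X_1$ contain an edge to
be listed, and we scan only those. This costs $\tO(bn^2/p)$. Both terms are
$\tO(n^2/p^{\eta'})$.

To work with integers, round the numbers of each range to $\tO(1)$ binary places
beforehand. As they have a common denominator of $\tO(1)$ bits, a slight shift of
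$t$ keeps the range unchanged.
\end{proof}

From now on we assume that all samples and all randomized subroutines succeed.

\subsection{Centres and Frames}

The algorithm reduces the gap geometrically. At each stage it holds a few strictly
feasible reference points, together with a certificate that points of small gap
cannot be far from them.

\begin{defi}[Centre]
Let $\Gamma>0$ and $\emptyset\ne F\subseteq H$. A point $y'\in[0,1]^V$ is a
\emph{$\Gamma$-centre for $F$} if $s_e(y')\ge\gamma/2$ for all $e\in E$,
$\gap(y')\le\Gamma$, and
\begin{equation}\label{eq:centre}
 \avg_{e\in F}\frac{s_e(y)}{s_e(y')}\le\xi\Bigl(1+\frac{\gap(y)}\Gamma\Bigr)
 \qquad\text{for all }y\in P_H .
\end{equation}
\end{defi}

The point that is $0$ on $V_1$ and $1$ on $V_2$ is a $4$-centre for every $F$. Indeed,
its slacks are at least $1$, its gap is at most $3$, and $\gap\ge-1$ on $[0,1]^V$.
Note also that \eqref{eq:centre} implies $\gap\ge-\Gamma$ on $P_H$.

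\begin{defi}[Frame]
A \emph{$\Gamma$-frame} consists of $\Gamma$-centres $y^1,\dots,y^J$, with
$1\le J\le8$, and of a family of sets $Q\subseteq V$ called \emph{pieces}. Each vertex
lies in at most $8q$ pieces. A piece $Q$ comes with one of the centres, written $y^Q$,
a scale $\sigma_Q$, an edge set $F_Q\subseteq H$ and weights $w_Q(u)$ for $u\in Q$.
An edge $e$ is \emph{short in $Q$} if both its ends are in $Q$ and
$s_e(y^Q)\le\sigma_Q$. Given $y$ and a real $r_Q$ for each piece, the
\emph{displacement} of the \emph{member} $(Q,u)$, where $u\in Q$, is
\[
 z_{Q,u}=(y_u-y^Q_u-r_Q)/\sigma_Q .
\]
We require the following.
\begin{enumerate}
\item[(F1)] All edges of $F_Q$ are short in $Q$. Every $u\in Q$ has degree at least
$\phi m$ in $F_Q$, and $w_Q(u)$ is at least $m$ and at least this degree.
\item[(F2)] Every edge $e\notin H$ is short in a piece $Q$ with
$\sigma_Q\le2s_e(y^Q)$.
\item[(F3)] For every $y\in P_H$ there is $r$ such that
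$\sum_{(Q,u)}w_Q(u)|z_{Q,u}|\le Z\,(2+\gap(y)/\Gamma)$.
\end{enumerate}
\end{defi}

Centres and frames remain valid when $H$ grows. For an edge $e=(u,v)$ with both ends
in $Q$, we have
\begin{equation}\label{eq:disp}
 s_e(y)=s_e(y^Q)-\sigma_Q\,(z_{Q,u}-z_{Q,v}).
\end{equation}

\begin{lem}\label{lem:frame}
A $\Gamma$-frame can be built by computing $\Gamma$-centres for at most $8$ sets of
$nm$ edges, listing $q$ ranges of at most $n^2/g$ edges each, and spending time
$\tO(n^2/g)$. Apart from the computation of centres, at most $9nm$ edges are added
to $H$. They include a uniformly random subset of $E$ of size $nm$.
\end{lem}
\begin{proof}
Start with $U_1=E$. If $|U_j|\le nm$, add $U_j$ to $H$ and stop. Otherwise choose a
random $F_j\subseteq U_j$ of size $nm$, add it to $H$, and compute a $\Gamma$-centre
$y^j$ for it.

For each scale $\sigma$, form the graph on $V$ with the edges $e\in F_j$ such that
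$s_e(y^j)\le\sigma$, and with $m$ loops at every vertex. Compute an expander
decomposition with parameter $\phi$. If $C_0$ is large, it cuts at most $nm/(2gq)$
edges. Each part $Q$ with at least two vertices becomes a piece, with $y^Q=y^j$ and
$\sigma_Q=\sigma$. Its set $F_Q$ consists of the non-loop edges inside $Q$, and $w_Q$
is the degree in the whole graph. Expansion, applied to $X=\{u\}$, gives (F1).

Let $R_\sigma$ be the range given by $y^j$, $\sigma$ and this partition, and let
$U_{j+1}=U_j\cap\bigcup_\sigma R_\sigma$. Lemma~\ref{lem:sample} gives
$|R_\sigma\cap U_j|\le|U_j|/(gq)$, so $|U_{j+1}|\le|U_j|/g$. Thus at most $8$ centres
are computed. We obtain $U_2$ by listing $q$ ranges, and each later set by scanning
the previous one. The decompositions take time $\tO(gnm)$.

An edge $e\notin H$ lies in $U_j\setminus U_{j+1}$ for some $j$. Take the least scale
$\sigma\ge s_e(y^j)$. Since $e\notin R_\sigma$, its ends lie in one part. This
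proves (F2).

For (F3), choose $r_Q$ so that zero is a $w_Q$-weighted median of the displacements
in $Q$. Integrating the expansion inequality over the level sets of the
displacements, and then using \eqref{eq:disp}, gives
\[
 \sum_{u\in Q}w_Q(u)|z_{Q,u}|\le\frac1\phi\sum_{(u,v)\in F_Q}|z_{Q,u}-z_{Q,v}|
 \le\frac1\phi\sum_{e\in F_Q}\frac{s_e(y)+s_e(y^Q)}{\sigma_Q}.
\]
For fixed $j$, an edge $e\in F_j$ occurs at most once for each scale
$\sigma\ge s_e(y^j)$, and the reciprocals of these scales sum to at most
$2/s_e(y^j)$. By \eqref{eq:centre}, the pieces built from $F_j$ contribute at most
\[
 \frac2\phi\sum_{e\in F_j}\Bigl(\frac{s_e(y)}{s_e(y^j)}+1\Bigr)
 \le\frac{2\xi nm}\phi\Bigl(2+\frac{\gap(y)}\Gamma\Bigr).
\]
Summing over $j$ proves (F3).
\end{proof}

\subsection{Halving the Gap}\label{sec:halve}

Fix a $\Gamma$-frame with $\Gamma\ge\xi\gamma$, and a set $F\subseteq H$ of $nm$ edges.
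We compute a $(\Gamma/2)$-centre for $F$ as an average of solutions of relaxed
problems. Each edge will be violated by at most one of them, and the frame will
bound the size of that violation.

Put $k=g^7$ and $G=200\,\xi^2g/\phi^2=\tO(g^3)$. Let $h$ be the concave piecewise
linear function that interpolates $\log_2(s/\gamma)$ at the scales. For
$s\in[\gamma,3]$ we have $0\le h(s)\le q$, and both one-sided derivatives of $h$ at $s$
lie in $[1/s,2/s]$. Writing $x_+=\max\{x,0\}$, define
\begin{align*}
 \Phi(y,r)&=\frac1Z\sum_{(Q,u)}w_Q(u)\bigl(|z_{Q,u}|+(|z_{Q,u}|-k)_+\bigr),\\
 \Psi(y,r)&=-\frac\xi\Gamma\gap(y)+\avg_{e\in F}h(s_e(y))-\Phi(y,r).
\end{align*}
The function $\Psi$ is concave, and the unknown $\OPT$ enters it only through an
additive constant. A member is \emph{wild} at $(y,r)$ if $|z_{Q,u}|\ge k$.

\begin{lem}\label{lem:basic}
The maximum of $\Psi$ over $y\in P_H$ and all $r$ lies in $[-6,\,2\xi-6]$. At a
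maximizer, $\gap(y)\le\Gamma/8$ and the wild members have total weight at most
$2\xi Z/k$. In particular, their number is at most
$a=\lfloor2\xi Z/(km)\rfloor=\tO(n/g^6)$.
\end{lem}
\begin{proof}
At $y^\circ$, with $r$ as in (F3), we have $\Phi\le2(2+\gamma/\Gamma)\le5$ and
$\xi\gap/\Gamma\le1$. So the maximum is at least $-6$. A maximizer therefore satisfies
$\xi\gap(y)/\Gamma+\Phi\le q+6\le\xi/8$, which bounds the gap. Since
$\gap\ge-\Gamma$ on $P_H$, it also gives $\Phi\le2\xi$, and hence the bound on the
weight. Every weight is at least $m$. Finally, $\Psi\le\xi+q\le2\xi-6$.
\end{proof}

\paragraph{The procedure $\mathit{Refine}(F)$.}
Perform $G$ \emph{groups} of $1+g^4$ \emph{rounds}. A round has the following steps.
\begin{enumerate}
\item Compute a maximizer $(y,r)$ of $\Psi$ subject to $y\in P_H$.
\item Add to $H$ all edges with $s_e(y)<\gamma$.
\item This step is done only in the first round of a group. Call a member $(Q,u)$
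\emph{exposed} if $(Q,v)$ is wild for more than half of the $F_Q$-neighbours $v$ of
$u$. For each exposed member, scan the $n$ edges at $u$. Put $a+1$ of those that are
short in $Q$ into $H$, or all of them if there are fewer.
\end{enumerate}
The maxima found in step~1 never increase. A group is \emph{good} if the maximum
drops by at most $4\xi/G$ between its first and its last round. By
Lemma~\ref{lem:basic}, at least half of the groups are good. A round is \emph{good}
if it belongs to a good group and is not its first round. The number $T$ of good
rounds satisfies $T\ge Gg^4/2\ge1000k$. Let $\hat y$ be the average of $y$ over the
good rounds, and let $\bar y$ be the average of the centres of the frame. The
procedure returns
\[
 y'=\tfrac78\,\hat y+\tfrac18\,\bar y .
\]

The next lemma is the key step. It bounds the violation of \emph{every} edge,
although the relaxed problem contains few of them.

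\begin{lem}\label{lem:viol}
The maximizer of a good round satisfies $s_e(y)\ge-96k\,s_e(\bar y)$ for all $e\in E$.
\end{lem}
\begin{proof}
Let $x=(y,r)$ be this maximizer, with displacements $z$. Let $x^0$ be the maximizer
in the first round of the same group, with displacements $z^0$. Remove from $\Psi$ the
terms $(|z_{Q,u}|-k)_+$ of the members that are not wild at $x^0$. The resulting
function is concave and agrees with $\Psi$ near $x^0$. Hence $x^0$ also maximizes it
over the feasible set of the first round, which contains $x$. Therefore
\begin{equation}\label{eq:stable}
 \sum_{(Q,u):\,|z^0_{Q,u}|<k}w_Q(u)\,(|z_{Q,u}|-k)_+
 \le Z\bigl(\Psi(x^0)-\Psi(x)\bigr)\le\frac{4\xi Z}G<\frac{k\phi m^2}2 .
\end{equation}
The last inequality follows from the choice of $G$ and from $n\le gkm$.

Let $H$ be the constraint set used to compute $x$. There is nothing to prove for
$e\in H$. So let $e=(u,v)\notin H$, and take a piece $Q$ as in (F2). We claim that
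some edge $(u,v')\in H$ is short in $Q$ and has $|z_{Q,v'}|<2k$.

Suppose first that $(Q,u)$ was exposed in this group. Since $e$ is short in $Q$ and
was not added, $H$ contains $a+1$ edges at $u$ that are short in $Q$. At most $a$
members are wild at $x$, so one of these edges is as claimed.

Suppose now that $(Q,u)$ was not exposed. By (F1), it has at least $\phi m/2$
neighbours in $F_Q$ that are not wild at $x^0$, each of weight at least $m$. If all of
them had $|z_{Q,v'}|\ge2k$, this would contradict \eqref{eq:stable}. The claim follows.

For the edge of the claim, $s_{(u,v')}(y)\ge0$ and \eqref{eq:disp} give
$z_{Q,u}\le z_{Q,v'}+1\le2k+1$. The same argument at $v$ yields an edge $(u',v)$, and
$z_{Q,v}\ge z_{Q,u'}-1\ge-2k-1$. By \eqref{eq:disp} and (F2),
\[
 s_e(y)\ge-(4k+2)\sigma_Q\ge-12k\,s_e(y^Q).
\]
Finally $s_e(y^Q)\le8s_e(\bar y)$, because $\bar y$ is an average of at most $8$
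points with positive slacks.
\end{proof}

\begin{lem}\label{lem:halve}
The point $y'$ is a $(\Gamma/2)$-centre for $F$.
\end{lem}
\begin{proof}
By step~2, an edge has slack below $\gamma$ in at most one round. As $T\ge1000k$,
Lemma~\ref{lem:viol} gives, for every $e\in E$,
\[
 s_e(y')\ge\frac78\cdot\frac{T-1}T\,\gamma
 +\Bigl(\frac18-\frac{96k}T\Bigr)s_e(\bar y)\ge\frac\gamma2 .
\]
We have $\gap(\hat y)\le\Gamma/8$ and $\gap(\bar y)\le\Gamma$, so
$\gap(y')\le\Gamma/2$. Since all slacks of $y'$ are positive, $\gap(y')\ge0$, and
hence $\gap(\hat y)\ge-\Gamma/7$.

It remains to prove \eqref{eq:centre}. Let $y\in P_H$ for the final $H$, and take $r$ as
in (F3), so that $\Phi(y,r)\le4+2\gap(y)/\Gamma$. Let $(y^*,r^*)$ be the maximizer of
a good round. The derivative of $\Psi$ at this point, along the segment to $(y,r)$, is
at most zero. Along this segment, the derivative of $h(s_e(\cdot))$ is at least
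$s_e(y)/s_e(y^*)-2$. The derivative of $\Phi$ is at most $\Phi(y,r)$, because $\Phi$ is
convex and nonnegative. Thus
\[
 \avg_{e\in F}\frac{s_e(y)}{s_e(y^*)}
 \le6+(\xi+2)\frac{\gap(y)}\Gamma-\xi\,\frac{\gap(y^*)}\Gamma .
\]
Average over the good rounds. By the convexity of $1/s$,
\[
 \avg_{e\in F}\frac{s_e(y)}{s_e(\hat y)}\le6+\frac\xi7+(\xi+2)\frac{\gap(y)}\Gamma
 \le\frac{\xi+2}2\Bigl(1+\frac{\gap(y)}{\Gamma/2}\Bigr).
\]
We conclude from $s_e(y')\ge\frac78s_e(\hat y)$ and $\frac47(\xi+2)\le\xi$.
\end{proof}

\subsection{The Running Time}

Hereafter $c=\eta^2/20$. Note that $c\le\eta'^2/16$.

\begin{thm}\label{th:batch}
Let a cost matrix in $[0,1]^{n\times n}$ and $N\le n^{O(1)}$ pairs of marginals be
given, with $O(\log(n/\eps))$ bits per entry. With high probability, the $N$ optimal
transportation costs can be computed with additive error $\eps$ in time
$(N+\sqrt n)\,n^{2-c}\log^{O(1)}(n/\eps)$.
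\end{thm}
\begin{proof}
Consider one problem. Build a $4$-frame by Lemma~\ref{lem:frame}, using the trivial
$4$-centre. While $\Gamma\ge\xi\gamma$, pass from a $\Gamma$-frame to a
$(\Gamma/2)$-frame by Lemma~\ref{lem:frame}, computing the centres with
$\mathit{Refine}$. This takes at most $q$ phases and $8q$ calls. A centre $y$ of the
last frame has $0\le\gap(y)<\xi\gamma$, so $|\val(y)-\OPT|\le\eps/2$.

\emph{The size of $H$.} An exposed member has more than $\phi m/2$ edges of $F_Q$ leading
to wild members. By (F1) and Lemma~\ref{lem:basic}, a group therefore has at most
$4\xi Z/(k\phi m)=\tO(n/g^5)$ exposed members. There are $\tO(g^3)$ groups in all. So
step~3 takes total time $\tO(n^2/g^2)$, and it adds $\tO(n^2/g^8)$ edges.

From the first frame on, $H$ contains a uniform sample of $E$. The range in step~2
is disjoint from that sample, so it has at most $n^{3/2}$ edges by
Lemma~\ref{lem:sample}. There are $\tO(g^7)$ rounds in all, and $g^{15}=O(\sqrt n)$.
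Hence $|H|=\tO(n^2/g^8)$ throughout.

\emph{Step 1.} Introduce a variable that stands for the constant zero. Then every
constraint bounds a difference of two variables, and $\Psi$ is a linear function plus
a sum of concave piecewise linear functions of such differences. This is the dual
of a minimum-cost flow problem with $O(1)$ arcs for each constraint and each linear
piece. So there are $\tO(n^2/g^8)$ arcs.

The slopes have a common denominator of $O(q)$ bits. Suppose that all centres found
so far have a common denominator $N_0$ that is divisible by $2^q$. Then all
breakpoints are multiples of $1/N_0$, and so are the coordinates of the computed
maximizers. The next centre has denominator $8TJN_0$. Thus all numbers have $O(q^2)$
bits, and the total time for step~1 is $\tO(n^{2+o(1)}/g)$.

\emph{Listing.} Run $\lceil\sqrt n\rceil$ problems in lockstep, adding dummy problems
if necessary. The numbers of phases, groups and rounds are the same for all of
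them, and a run that needs fewer than $8$ centres in a phase waits. So the ranges
can be listed together by Lemma~\ref{lem:list}. Per problem, step~2 costs
$\tO(g^7n^{2-\eta'/2})=\tO(n^2/g)$, and the ranges of Lemma~\ref{lem:frame} cost
$\tO(n^2/g^{\eta'})$.

All these terms are $\tO(n^{2-c})$. Only polynomially many random events are
involved, so all of them succeed with high probability.
\end{proof}

\section{The Subquartic Algorithm}\label{sec:main}

Iterating $\Delta_\lambda$ with Theorem~\ref{th:batch} already gives additive
approximations in subquartic time. For relative error, plain iteration would need
$\Omega(n)$ steps on numbers of $\Omega(n)$ bits. We avoid both factors by working
on a pair only while the current error is comparable to its distance.

\begin{thm}[Subquartic computation]\label{th:main}
Fix a rational $\lambda\in(0,1)$. Given a CTMC with $n$ states and $\eps\in(0,1)$, a
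randomized algorithm computes in time
\[
 n^{4-c}\,\log^{O(1)}(nD/\eps)
\]
a matrix $d$ of floating-point numbers such that, with high probability,
$|d(s,t)-\delta_\lambda(s,t)|\le\eps\,\delta_\lambda(s,t)$ for all $s,t\in S$.
\end{thm}
\begin{proof}
Write $\delta=\delta_\lambda$. Here $\tO$ hides polynomials in $\log(nD/\eps)$, and
constants may depend on $\lambda$. Let $\theta_0=1$, and let $\theta_{i+1}$ be
$(1+\lambda)\theta_i/2$ rounded up to a constant number of significant bits. With
enough bits, the sequence decreases geometrically. Let $I=\tO(n)$ be the first index
with $\theta_I\le\frac\eps2(\lambda\kappa)^n$, and let $P=\lceil8I/\eps\rceil$. Put
$\eps_i=4i/P$, so that $\eps_i\le\eps/2$ for $i\le I$.

Starting from $d_0=0$, we compute matrices $d_i\in[0,1]^{S\times S}$ such that
\begin{equation}\label{eq:inv}
 |d_i-\delta|\le\theta_i+\eps_i\delta\qquad\text{entrywise}.
\end{equation}
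At the end we output $0$ within the classes of $\rf^n(\{S\})$, and $d_I$ between them.
This is correct by Corollary~\ref{cor:min}.

\emph{One step.} Assume \eqref{eq:inv} and write $\theta=\theta_i$. Then
\begin{equation}\label{eq:two}
 \tfrac23(d_i-\theta)\le\delta\le2(d_i+\theta).
\end{equation}
Join $s$ and $t$ whenever $d_i(s,t)\le3\theta$, and let $\Pi$ be the partition into
connected components. By \eqref{eq:two} and the triangle inequality,
$\delta\le8n\theta$ within classes and $\delta\ge\theta$ between classes. Choose
$j=O(\log n)$ with $8n\lambda^j\le\lambda$, and compute $\Pi'=\rf^j(\Pi)$. By
Lemma~\ref{lem:ref}, $\delta\le\lambda\theta$ within the classes of $\Pi'$, and
$\delta\ge(\lambda\kappa)^j\theta$ between them. Treat each pair $p=(s,t)$ by the
first rule that applies.
\begin{enumerate}
\item If $s,t$ are in one class of $\Pi'$, set $d_{i+1}(p)=0$. The error is at most
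$\lambda\theta\le\theta_{i+1}$.
\item If $d_i(p)\ge P\theta$, keep the value. By \eqref{eq:two} we have
$\theta\le4\delta(p)/P$, so the error is at most $\eps_{i+1}\delta(p)$.
\item Otherwise, call $p$ \emph{live}. Let $d_{i+1}(p)\in[0,1]$ approximate
$\Delta_\lambda(d_i)(p)$ within $(1-\lambda)\theta/2$.
\end{enumerate}
For the third rule, \eqref{eq:inv} gives
$|\K_{d_i}-\K_\delta|\le\theta+\eps_i\K_\delta$, and hence
$|\T(d_i)-\T(\delta)|\le\theta+\eps_i\T(\delta)$. Since $\lambda\T(\delta)\le\delta$ on
non-absorbing pairs, we get $|\Delta_\lambda(d_i)-\delta|\le\lambda\theta+\eps_i\delta$.
So \eqref{eq:inv} holds for $i+1$ in all three cases.

\emph{Precision.} A live pair satisfies
\begin{equation}\label{eq:live}
 (\lambda\kappa)^j\theta\le\delta(p)\le4P\theta .
\end{equation}
Its new value can thus be stored with $O(\log P)$ significant bits. If $\Lb(p)$ or
$\Ex(p)$ is nonzero, then $\delta(p)\ge\lambda\kappa$ and
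$\theta\ge\lambda\kappa/(4P)$. So only $\tO(1)$ bits of these numbers are needed.

Let $p=(s,t)$ be live with $s,t\notin A$, and put $W=10P\theta/(\lambda\kappa)$. Then
\[
 \K_{d_i}(\tau(s),\tau(t))\le\theta+2\delta(p)/\lambda<\kappa W .
\]
An optimal vertex coupling for the truncated costs $\min\{d_i,W\}$ also costs less
than $\kappa W$. By Lemma~\ref{lem:gran}, it puts no mass on a truncated entry. So
truncation does not change the optimum. All live pairs can therefore be handled by
Theorem~\ref{th:batch}, with the common cost matrix $\min\{d_i,W\}/W$ and an accuracy
of order $\kappa/P$.

\emph{Time.} If $N_i$ pairs are live in step $i$, this step takes time
$\tO((N_i+\sqrt n)\,n^{2-c})$, including the partitions. By \eqref{eq:live} and the
geometric decay of $\theta_i$, each pair is live in $O(j\log D+\log P)=\tO(1)$ steps.
Hence $\sum_iN_i=\tO(n^2)$, and the total time is $\tO(n^{4-c}+n^{3.5})$.

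If $\log(nD/\eps)>n$, we use a deterministic polynomial-time transportation
algorithm instead. Otherwise $I$ is polynomial in $n$, and a union bound gives the
success probability.
\end{proof}

The use of a subcubic min-plus product is not an accident of the proof. The next
reduction starts from minimum-weight $4$-clique, for which no truly subquartic
algorithm was known before~\cite{AV}. A reduction in a similar spirit, from unweighted
$4$-clique to all-pairs minimum cuts, appears in~\cite{AGI}.

\begin{prop}\label{prop:clique}
Fix a rational $\lambda\in(0,1]$ and $\vartheta\ge2$. Suppose that $\delta_\lambda$ can
be computed with additive error $\eps$ in time $n^\vartheta\log^{O(1)}(nD/\eps)$. Then
the minimum weight of a $4$-clique in an $n$-vertex graph with polynomially bounded
integer edge weights can be computed in time $n^\vartheta\log^{O(1)}n$.
\end{prop}
\begin{proof}
By copying vertices, shifting weights and making missing edges heavy, we may assume
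that the graph is complete $4$-partite. Let its parts be $I,J,X,Y$, each of size $n$,
and let its weights $w$ lie in $[0,2^b)$, where $b=O(\log n)$.

Form an acyclic digraph with a source, a sink and, for every $x\in X\cup Y$, a path
$(x,0)\to\dots\to(x,b-1)$. For $x\in X$ and $y\in Y$, add arcs from the source to
$(x,0)$, from $(x,b-1)$ to $(y,0)$, and from $(y,b-1)$ to the sink. The arc from
$(x,b-1)$ to $(y,0)$ has length $w(x,y)$, and all other arcs have length zero. Put
$\pi(x,t)=2^t$, and $\pi=0$ at the source and the sink.

The CTMC has absorbing states $z^+_0,z^+_1$ for every node $z$ other than the sink,
and $z^-_0,z^-_1$ for every node other than the source. Let $W=2^{b+3}$. For bits
$f,f'$, the \emph{cost} of $(z^+_f,\tilde z^-_{f'})$ is zero if $z=\tilde z$. If
$z\to\tilde z$ is an arc, it is the length of the arc plus $f\pi(z)+f'\pi(\tilde z)$.
Otherwise it is $W$. The absorbing states have distinct labels, and such a pair has
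label distance $\frac12+\mathrm{cost}/(2W)$. The non-absorbing states are the
elements of $I\cup J$, with a common rate and a common new label. All other distinct
labels have distance $1$. This is a metric, since its nonzero values lie in
$[\frac12,1]$.

Let $N=2nb+1$. A state $i\in I$ moves uniformly to $N$ states $z^+_f$, one for each $z$.
For $z=(x,t)$, the bit $f$ is bit $t$ of $w(i,x)$, and for the source it is $0$. A
state $j\in J$ moves in the same way to the states $z^-_f$.

Some optimal coupling of $\tau(i)$ and $\tau(j)$ is a bijection. A bijection that
avoids cost $W$ follows a path from source to sink and fixes all other nodes. If the
path goes through $x$ and $y$, its total cost is
\[
 w(i,x)+w(j,x)+w(x,y)+w(i,y)+w(j,y)<W .
\]
Let $\mu_{ij}$ be the minimum of this sum over $x$ and $y$. Then
$\delta_\lambda(i,j)=\lambda(\frac12+\frac{\mu_{ij}}{2WN})$, so error
$\lambda/(8WN)$ determines all the integers $\mu_{ij}$. The answer is
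$\min_{i,j}(w(i,j)+\mu_{ij})$. The CTMC has $O(n\log n)$ states, and $D=n^{O(1)}$.
\end{proof}

\section{Linear Programming and the Undiscounted Case}\label{sec:lp}

We now let $\lambda$ be part of the input. The linear program
of~\cite[Figure~2]{BBLM} writes the maximum in $\Delta_\lambda$ as a sum minus a
minimum. It maximizes $\sum_{s,t\notin A}(k_{s,t}+m_{s,t})$, and its constraints for
$s,t\notin A$ are
\begin{gather*}
 d_{s,t}=\Lb(s,t)+\lambda x_{s,t}-m_{s,t},\qquad
 m_{s,t}\le\Lb(s,t),\qquad m_{s,t}\le\lambda x_{s,t},\\
 k_{s,t}=\textstyle\sum_u(\tau(s)(u)-\tau(t)(u))\,y^{s,t}_u,\qquad
 y^{s,t}_u-y^{s,t}_v\le d_{u,v}\quad(u,v\in S),
\end{gather*}
where $x_{s,t}$ abbreviates $\Ex(s,t)+(1-\Ex(s,t))k_{s,t}$. However, lowering
$m_{s,t}$ raises $d_{s,t}$, and this can raise the variables $k$ by more than was lost.

\begin{exa}
Take two states $s,t$ with equal rates, each looping with probability one, and let
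$\lambda=\Lb(s,t)=\frac12$. Then $\delta_\lambda(s,t)=\frac12$. For $z\ge\frac12$, set
\[
 d_{s,t}=k_{s,t}=y^{s,t}_s=z,\qquad y^{s,t}_t=0,\qquad m_{s,t}=(1-z)/2 .
\]
Use the symmetric values for $(t,s)$, and zero for the pairs $(s,s)$ and $(t,t)$.
This point is feasible and has objective value $1+z$, so the program is unbounded.
Confining all variables to $[0,1]$ does not help. The choice $z=1$ has value $2$,
whereas every feasible point with $d=\delta_\lambda$ has value at most $\frac32$.
\end{exa}

For $\lambda<1$, polynomial time can be recovered from the recent general algorithm
for contractions in the supremum norm, stated in~\cite[Theorem~10]{SP}. We give an
elementary alternative, which adapts the classical policy iteration for optimal
stopping. First we show that $\lambda=1$ reduces to a discount factor of polynomial
bit length, although $\Delta_1$ may have many fixed points.

\begin{lem}\label{lem:limit}
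For $\lambda\in(0,1)$, we have
$0\le\delta_1-\delta_\lambda\le(1-\lambda)\,n^2\kappa^{-n^2}$.
\end{lem}
\begin{proof}
Since $\Delta_\lambda(\delta_1)\le\delta_1$, Tarski's theorem gives
$x=\delta_1-\delta_\lambda\ge0$. Let $C$ be the set of pairs $p$ of non-absorbing
states with $\delta_1(p)>\Lb(p)$. Then $x=0$ outside $C$, and $\delta_1=\T(\delta_1)$ on
$C$. For $p\in C$, let $\omega_p$ be a vertex coupling that is optimal for the costs
$\delta_\lambda$. Define a substochastic matrix on $C$ by
$M(p,p')=(1-\Ex(p))\,\omega_p(p')$. On $C$ we have
\begin{equation}\label{eq:M}
 x\le\T(\delta_1)-\lambda\T(\delta_\lambda)\le(1-\lambda)+Mx .
\end{equation}

We claim that no nonempty $B\subseteq C$ has $\sum_{p'\in B}M(p,p')=1$ for all $p\in B$.
Suppose otherwise. Then $\Ex=0$ on $B$. Let $B'\subseteq B$ be the set where $\delta_1$
attains its maximum $\mu$ over $B$. For $p\in B'$ we have
$\mu\le\sum_{p'}\omega_p(p')\delta_1(p')$, so $\omega_p$ is supported in $B'$. Lower
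$\delta_1$ on $B'$ to the constant $\max_{B'}\Lb<\mu$. The resulting function $d$
satisfies $\Delta_1(d)\le d$: on $B'$ by the couplings $\omega_p$, and elsewhere by
monotonicity. This contradicts the minimality of $\delta_1$.

Thus, from every $p\in C$, a path of fewer than $n^2$ positive entries of $M$ leads to
a row with sum below one. Take a shortest such path. By Lemma~\ref{lem:gran}, its
entries are at least $\kappa$, and its last row has sum at most $1-\kappa$. So all
row sums of $M^{n^2}$ are at most $1-\kappa^{n^2}$. Iterating \eqref{eq:M} gives
$\|x\|\le(1-\lambda)n^2+(1-\kappa^{n^2})\|x\|$.
\end{proof}

\begin{thm}\label{th:all}
Given a CTMC $\M$ with an arbitrary metric on labels, a rational $\lambda\in(0,1]$ and
$\eps\in(0,1)$, the distance $\delta_\lambda$ can be computed with relative error
$\eps$ in deterministic time polynomial in the bit lengths of $\M$ and $\lambda$ and
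in $\log(1/\eps)$. It suffices to solve $n^2+1$ linear programs with $O(n^4)$
constraints each.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:limit}, Corollary~\ref{cor:min} also holds for $\lambda=1$. So it
suffices to reach additive error $\eps'=\eps(\lambda\kappa)^n$. If $\lambda=1$, we then
replace it by $1-\eps'\kappa^{n^2}/(2n^2)$, which costs at most $\eps'/2$. Next, replace
$\Ex$ by rational values in $[0,1]$ that are within $(1-\lambda)\eps'/2$ of it. This
moves the fixed point of the contraction $\Delta_\lambda$ by at most $\eps'/2$. We
compute the new fixed point exactly.

For a set $C$ of pairs of non-absorbing states, let $\Delta^C(d)$ equal $\lambda\T(d)$
on $C$, equal $\Lb$ on the other non-absorbing pairs, and agree with $\Delta_\lambda(d)$
elsewhere. This is a monotone contraction, so its fixed point $d_C$ is the greatest
$d$ with $d\le\Delta^C(d)$. By transportation duality, $d_C$ is found by maximizing
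$\sum_pd_p$ over $d\in[0,1]^{S\times S}$ with the prescribed values outside $C$, subject
to the following constraints for all $p=(s,t)\in C$ and $u,v\in S$:
\[
 d_p\le\lambda\Bigl(\Ex(p)+(1-\Ex(p))\Bigl(\sum_u\tau(s)(u)f^p_u-\sum_v\tau(t)(v)f'^p_v\Bigr)\Bigr),
 \qquad f^p_u-f'^p_v\le d_{u,v}.
\]

Start with $C=\emptyset$. Compute $d_C$, and form $C'$ by adding all non-absorbing pairs
$p\notin C$ with $\lambda\T(d_C)(p)>\Lb(p)$. Then $d_C\le\Delta^{C'}(d_C)$, so
$d_C\le d_{C'}$. By monotonicity, the inequality that caused a pair to be added stays
true from then on. After at most $n^2$ enlargements no pair is added, and at that
point $\Delta_\lambda(d_C)=\Delta^C(d_C)=d_C$. The coefficients of all programs come
from the same data and have polynomial bit length.
\end{proof}

\section{Conclusions and Future Work}\label{sec:concl}

For a fixed discount factor, all bisimilarity distances of a CTMC can be computed to
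high relative accuracy in truly subquartic time. For arbitrary discount factors,
including one, and arbitrary metrics on labels, they can be computed to the same
accuracy in polynomial time.

The saving in the exponent is very small, and we make no claim of practical speed.
The bound of~\cite{AV} gives $c=2\cdot10^{-7}$, and faster min-plus products, such as
the one in~\cite{EZ}, increase it. By Proposition~\ref{prop:clique}, a large saving
would also be a large saving for minimum-weight $4$-clique. It would be interesting
to remove the quadratic loss in $c=\eta^2/20$, and to remove the randomness.

We have not proved the statement that would contain both of our main results:
subquartic time uniformly in $\lambda\in(0,1]$. The running time in
Theorem~\ref{th:main} grows polynomially with $1/(1-\lambda)$, and we do not know
whether even $n^{4+o(1)}$ is possible in the undiscounted case. Nor do we know whether
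a distance, which may be irrational, can be compared exactly with a rational number
in polynomial time.

\begin{thebibliography}{99}\small

\bibitem{AGI} A.~Abboud, L.~Georgiadis, G.~F.~Italiano, R.~Krauthgamer, N.~Parotsidis,
O.~Trabelsi, P.~Uzna\'nski and D.~Wolleb-Graf. Faster algorithms for all-pairs bounded
min-cuts. In \emph{ICALP}, 2019.

\bibitem{AV} J.~Alman and V.~Vassilevska Williams. Truly subquadratic 3SUM and truly
subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.

\bibitem{BBLM} G.~Bacci, G.~Bacci, K.~G.~Larsen and R.~Mardare. On-the-fly computation
of bisimilarity distances. \emph{Logical Methods in Computer Science} 13(2:13), 2017.
arXiv:1702.08306.

\bibitem{EZ} I.~Barouch Essayag and A.~L.~Zabokritskiy. Faster deterministic all-pairs
shortest paths with real edge weights. arXiv:2611.17215, 2026.

\bibitem{BNW} A.~Bernstein, D.~Nanongkai and C.~Wulff-Nilsen. Negative-weight
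single-source shortest paths in near-linear time. In \emph{FOCS}, 2022.

\bibitem{vdB} J.~van den Brand, Y.~T.~Lee, D.~Nanongkai, R.~Peng, T.~Saranurak,
A.~Sidford, Z.~Song and D.~Wang. Bipartite matching in nearly-linear time on moderately
dense graphs. In \emph{FOCS}, 2020.

\bibitem{Calo} S.~Calo, A.~Jonsson, G.~Neu, L.~Schwartz and J.~Segovia-Aguas.
Bisimulation metrics are optimal transport distances, and can be computed efficiently.
arXiv:2406.04056, 2024.

\bibitem{CBW} D.~Chen, F.~van Breugel and J.~Worrell. On the complexity of computing
probabilistic bisimilarity. In \emph{FoSSaCS}, 2012.

\bibitem{CKLPPS} L.~Chen, R.~Kyng, Y.~P.~Liu, R.~Peng, M.~Probst Gutenberg and
S.~Sachdeva. Maximum flow and minimum-cost flow in almost-linear time. In \emph{FOCS},
2022.

\bibitem{Clarkson} K.~L.~Clarkson. Las Vegas algorithms for linear and integer
programming when the dimension is small. \emph{J.~ACM} 42(2), 1995.

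\bibitem{Cuturi} M.~Cuturi. Sinkhorn distances: lightspeed computation of optimal
transport. In \emph{NIPS}, 2013.

\bibitem{DGJP} J.~Desharnais, V.~Gupta, R.~Jagadeesan and P.~Panangaden. Metrics for
labelled Markov processes. \emph{Theoretical Computer Science} 318(3), 2004.

\bibitem{LBC} C.~Le Lan, M.~G.~Bellemare and P.~S.~Castro. Metrics and continuity in
reinforcement learning. arXiv:2102.01514, 2021.

\bibitem{SW} T.~Saranurak and D.~Wang. Expander decomposition and pruning: faster,
stronger, and simpler. In \emph{SODA}, 2019. arXiv:1812.08958.

\bibitem{SP} M.~Suilen and G.~A.~P\'erez. The complete computational complexity of
discounted robust Markov decision processes. arXiv:2612.22698, 2026.

\bibitem{TB} Q.~Tang and F.~van Breugel. Computing probabilistic bisimilarity
distances via policy iteration. In \emph{CONCUR}, 2016.

\bibitem{VW} V.~Vassilevska Williams and R.~R.~Williams. Subcubic equivalences between
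path, matrix, and triangle problems. \emph{J.~ACM} 65(5), 2018.

\end{thebibliography}
\end{document}
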